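\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\E{\mathcal{E}}
\def\J{\mathcal{J}}
\def\K{\mathcal{K}}
\def\Per{\textup{Per}}
\def\bif{\textup{bif}}
\def\loc{\textup{loc}}
\DeclareMathOperator{\re}{Re}

\title[Multipliers and the bifurcation current]{Multipliers of degree $d$ polynomials and the bifurcation current: a short proof of equidistribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gauthier's equidistribution theorem states that, for every $w\in\C$, the degree $d$ polynomials with a cycle of period $n$ and multiplier $w$ equidistribute towards the bifurcation current as $n\to\infty$. We give a short proof. A rescaling argument in one complex variable, combined with Hopf's lemma, replaces the use of Monge--Amp\`ere measures and the study of the boundaries of stable components.
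\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $(f_\lambda)$ be a holomorphic family of rational maps of degree $d\geq2$. Since the work of Ma\~n\'e, Sad and Sullivan \cite{MSS}, it is known that its bifurcations are detected by the multipliers of cycles, that is, by the hypersurfaces
\[\Per_n(w):=\{\lambda \ ;\ f_\lambda \text{ has a cycle of exact period $n$ and multiplier $w$}\}~.\]
DeMarco \cite{DeMarco1,DeMarco2} showed that the bifurcation locus is the support of the current $T_\bif=dd^cL$, where $L(\lambda)$ is the Lyapunov exponent of the maximal entropy measure of $f_\lambda$. Bassanelli and Berteloot \cite{BB09,BB11} then proved that $d^{-n}[\Per_n(w)]$ tends to $T_\bif$ in every family when $|w|<1$, and in the family of all degree $d$ polynomials when $|w|=1$. Buff and Gauthier \cite{BG} removed the restriction on $w$ for quadratic polynomials. The statement in arbitrary degree is due to Gauthier \cite{Gauthier}, and our purpose is to give a simple proof of it.

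\begin{Theorem}\label{tm:main}
Let $d\geq2$, and let $\mathcal{P}_d$ be the moduli space of critically marked polynomials of degree $d$. For every $w\in\C$, one has $d^{-n}[\Per_n(w)]\to T_\bif$ as $n\to\infty$, weakly as currents on $\mathcal{P}_d$.
\end{Theorem}

We first recall how the earlier proofs go. One works on a finite branched cover $\C^{d-1}$ of $\mathcal{P}_d$. By \cite{BB11}, any limit $\varphi$ of the natural potentials of $d^{-n}[\Per_n(w)]$ satisfies $\varphi\leq L$, with equality on the set $\E$ of parameters for which all the critical points escape. The difficulty is to extend this equality to all parameters, including those in non-hyperbolic stable components, should such components exist.

In \cite{Gauthier}, this is done with a comparison principle, which applies once certain Monge--Amp\`ere measures are known to give no mass to boundaries of stable components. That property is obtained on desingularized slices of the parameter space from a decomposition of the bifurcation currents, and on the connectedness locus from invariant line fields. Okuyama \cite{Okuyama} recently pointed out that the line field argument needs further justification. He replaced it by an argument based on Kiwi's theory of rational laminations, and he extended the theorem to multipliers $w_n$ of exponential growth. His proof keeps the comparison principle and Gauthier's result on slices.

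\medskip

We use none of these tools, and prove the following statement directly.

\begin{Theorem}[Uniqueness principle]\label{tm:unique}
Let $\varphi$ be a plurisubharmonic function on $\C^{d-1}$. If $\varphi\leq L$ on $\C^{d-1}$ and $\varphi=L$ on $\E$, then $\varphi=L$ on $\C^{d-1}$.
\end{Theorem}

The idea is to examine a single, well-chosen boundary point of the open set $\{\varphi<L\}$, at which a ball touches the boundary from inside. By Hopf's lemma, $\varphi-L$ decreases at least linearly as one enters the ball. The submean inequality then forces the escape rate $g_j$ of some critical point $c_j$ to vanish on the ball and to grow linearly outside it. The next result shows that this never happens.

\begin{Theorem}\label{tm:flat}
Let $\gamma:\C\to\C^{d-1}$ be holomorphic and let $0\leq j\leq d-2$. If $g_j\circ\gamma$ vanishes on the half-plane $\{\re t<0\}$, then $g_j(\gamma(t))=o(|t|)$ as $t\to0$.
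\end{Theorem}

Indeed, if the growth were linear, the $n$-th iterate of $c_j$, viewed at scale $d^{-n}$ in the parameter $t$, would converge along a subsequence to an exponential function of $t$. The polynomial at $\gamma(0)$ would then be conjugate to $z^d$. But no critical point escapes near such a polynomial.

\medskip

Several ingredients are borrowed. The reduction of Theorem~\ref{tm:main} to Theorem~\ref{tm:unique} is that of \cite{BB11}, and we include its proof. For $d=2$, Theorem~\ref{tm:unique} follows from \cite[Lemma 2]{BG}. In higher degree it is the statement established, by the methods above, in the course of the proofs in \cite{Gauthier,Okuyama}; the idea of arguing on the number of escaping critical points also comes from \cite{Gauthier}. Lemma~\ref{lm:half} is a classical Phragm\'en--Lindel\"of estimate (see \cite{Ahlfors}), which contains the planar case of Hopf's lemma \cite{Hopf}. Rescaling a critical orbit in parameter space is in the spirit of Zalcman \cite{Zalcman} and Tan Lei \cite{Tan}. Recognizing $z^d$ from the growth of a Green function composed with an entire function is in the spirit of Eremenko and Levin \cite{EL}. What is new here, to our knowledge, is Theorem~\ref{tm:flat} and its use in proving Theorem~\ref{tm:unique}.

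\medskip

Section~\ref{sec:prelim} collects classical facts and two elementary lemmas. Theorems~\ref{tm:flat}, \ref{tm:unique} and \ref{tm:main} are proved in Sections~\ref{sec:flat}, \ref{sec:unique} and \ref{sec:distrib} respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{The parameter space and the Green functions}

For $\lambda=(c,a)=(c_1,\ldots,c_{d-2},a)\in\C^{d-1}$, set $c_0:=0$ and let $P_\lambda$ be the polynomial defined by
\[P_\lambda'(z)=\prod_{j=0}^{d-2}(z-c_j)\quad\text{and}\quad P_\lambda(0)=a^d~.\]
Sending $\lambda$ to the class of $(P_\lambda,c_0,\ldots,c_{d-2})$ defines a finite branched covering $\pi:\C^{d-1}\to\mathcal{P}_d$ (see \cite[\S5]{DF}). Let
\[g_\lambda(z):=\lim_{n\to\infty}d^{-n}\log^+|P_\lambda^n(z)|\]
be the Green function of $P_\lambda$. Its zero set is the filled-in Julia set $\K_\lambda$, and $\J_\lambda=\partial\K_\lambda$ is the Julia set. We shall use the following standard facts (see \cite{BH,DF} and \cite[\S9]{Milnor}).
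\begin{itemize}
\item The function $(\lambda,z)\mapsto g_\lambda(z)$ is continuous and plurisubharmonic (psh), and it is pluriharmonic where it is positive. It satisfies $g_\lambda\circ P_\lambda=d\cdot g_\lambda$.
\item Uniformly for $z\in\C$ and for $\lambda$ in a compact set,
\begin{equation}\label{eq:green}
g_\lambda(z)=\log^+|z|+O(1)~.
\end{equation}
\item For each $\lambda$ and for $R$ large, there is a biholomorphism $\psi_\lambda$ from $\{g_\lambda>R\}$ onto $\{|\zeta|>e^R\}$, the \emph{B\"ottcher coordinate}, such that $\psi_\lambda\circ P_\lambda=(\psi_\lambda)^d$ and $\log|\psi_\lambda|=g_\lambda$.
\end{itemize}
The \emph{escape rate} of the critical point $c_j$ is $g_j(\lambda):=g_\lambda(c_j)$, for $j\in I:=\{0,\ldots,d-2\}$. It is a continuous non-negative psh function on $\C^{d-1}$, pluriharmonic on $\{g_j>0\}$. The Branner--Hubbard estimate (see \cite[\S6.1]{DF}) reads
\begin{equation}\label{eq:BH}
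G(\lambda):=\max_{j\in I}g_j(\lambda)=\log^+\|\lambda\|+O(1)\quad\text{on }\C^{d-1}~.
\end{equation}

\subsection{The Lyapunov exponent}

Let $\mu_\lambda$ be the maximal entropy measure of $P_\lambda$. Its Lyapunov exponent is given by the Manning--Przytycki formula (see \cite{Przytycki,DeMarco2})
\begin{equation}\label{eq:L}
L(\lambda):=\int\log|P_\lambda'|\,d\mu_\lambda=\log d+\sum_{j\in I}g_j(\lambda)~.
\end{equation}
Thus $L$ is continuous and psh, and $T_\bif:=dd^cL$.

\subsection{Making one more critical point escape}

For $J\subset I$, consider the open set
\[W_J:=\{\lambda\in\C^{d-1}\ ;\ g_j(\lambda)>0\text{ for all }j\in J\}~.\]
In particular $W_\emptyset=\C^{d-1}$ and $W_I=\E$. By \eqref{eq:BH}, the set $\E$ contains $(0,a)$ for $|a|$ large, so it is not empty.

\begin{lemma}\label{lm:escape}
Let $J\subsetneq I$ and let $W$ be a connected component of $W_J$. Then there is $i\in I\setminus J$ such that $g_i$ does not vanish identically on $W$.
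\end{lemma}

\begin{proof}
Assume the contrary, so that $G\leq\sum_{j\in J}g_j$ on $W$. Consider the smooth function
\[\Phi(\lambda):=\log(1+\|\lambda\|^2)+\sum_{j\in J}\bigl(\log g_j(\lambda)-4g_j(\lambda)\bigr)~,\quad\lambda\in W~.\]
It tends to $-\infty$ at every point of $\partial W$, because some $g_j$ with $j\in J$ vanishes there. It also tends to $-\infty$ as $\|\lambda\|\to\infty$ in $W$, by \eqref{eq:BH} and the inequality $\Phi\leq\log(1+\|\lambda\|^2)-3G$. Hence $\Phi$ attains its maximum at some $\lambda\in W$.

Since $J$ has at most $d-2$ elements, the complex linear forms $\partial g_j(\lambda)$, $j\in J$, vanish on a common vector $\xi\neq0$. For $j\in J$, the function $t\mapsto g_j(\lambda+t\xi)$ is then harmonic near $0$, with zero gradient at $0$. Its composition with any smooth function therefore has zero Laplacian at $0$. As $\log(1+\|\cdot\|^2)$ is strictly psh, the Laplacian of $t\mapsto\Phi(\lambda+t\xi)$ is positive at $0$. This is impossible at a maximum.
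\end{proof}

\subsection{Subharmonic functions on a half-disk}

From now on, we write $x:=\re t$ and $x^+:=\max(x,0)$. For a subharmonic function $u$, set
\[\alpha(u):=\limsup_{t\to0,\ x>0}\frac{u(t)}{x}\quad\text{and}\quad m(u,r):=\frac{2}{\pi r}\int_{-\pi/2}^{\pi/2}u(re^{i\theta})\cos\theta\,d\theta~.\]
Note that $m(x,r)=1$ for all $r>0$.

\begin{lemma}\label{lm:half}
Let $u\not\equiv-\infty$ be subharmonic on a disk containing $\overline{\D(0,r)}$. If $u\leq0$ on the segment $[-ir,ir]$, then $\alpha(u)\leq m(u,r)<+\infty$.
\end{lemma}

\begin{proof}
The Poisson kernel of the half-disk $\{|t|<r,\ x>0\}$ is obtained from that of the disk by odd reflection. At the boundary point $\zeta=re^{i\theta}$, $|\theta|<\pi/2$, it equals
\[k(t,\theta)=\frac{1}{2\pi}\left(\frac{r^2-|t|^2}{|\zeta-t|^2}-\frac{r^2-|t|^2}{|\bar\zeta+t|^2}\right)=\frac{2rx\cos\theta\,(r^2-|t|^2)}{\pi\,|\zeta-t|^2\,|\bar\zeta+t|^2}~.\]
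Since $u$ is subharmonic and is non-positive on the diameter, we have
\[u(t)\leq\int_{-\pi/2}^{\pi/2}u(re^{i\theta})\,k(t,\theta)\,d\theta\]
in the half-disk. Now $u$ is integrable on the circle $|t|=r$, and $k(t,\theta)/x$ tends to $2\cos\theta/(\pi r)$ as $t\to0$, uniformly in $\theta$. It remains to divide by $x$ and let $t\to0$.
\end{proof}

\section{An escape rate vanishing on a half-plane is flat}\label{sec:flat}

This section proves Theorem~\ref{tm:flat}. Set $u:=g_j\circ\gamma$, $\lambda_0:=\gamma(0)$ and $\alpha:=\alpha(u)$. The function $u$ is continuous, non-negative and subharmonic on $\C$, and it vanishes for $x\leq0$. By Lemma~\ref{lm:half},
\begin{equation}\label{eq:alpha}
0\leq\alpha\leq m(u,r)<+\infty\quad\text{for all }r>0~.
\end{equation}
It suffices to prove that $\alpha=0$.

\subsection{First step: rescaling the critical orbit}

Define entire functions $F_n$ by
\[F_n(t):=P_\lambda^n(c_j(\lambda))~,\quad\text{where }\lambda=\gamma(d^{-n}t)~.\]
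The invariance of the Green function gives
\[u_n(t):=d^nu(d^{-n}t)=g_{\gamma(d^{-n}t)}(F_n(t))~.\]
By the definition of $\alpha$, on any compact set we have $0\leq u_n(t)\leq(\alpha+o(1))\,x^+$ as $n\to\infty$. By \eqref{eq:green}, the sequence $(F_n)$ is therefore locally uniformly bounded. By Montel's theorem, a subsequence converges locally uniformly to an entire function $F$. Along this subsequence, $u_n$ converges locally uniformly to the continuous function $h:=g_{\lambda_0}\circ F$, and $0\leq h\leq\alpha x^+$.

On the other hand, \eqref{eq:alpha} gives $m(u_n,r)=m(u,d^{-n}r)\geq\alpha$ for all $r>0$ and all $n$. Hence $m(h,r)\geq\alpha=m(\alpha x,r)$. Since $h\leq\alpha x$ on the right half of the circle $|t|=r$, equality holds there. As $r$ is arbitrary, we have shown that
\begin{equation}\label{eq:limit}
g_{\lambda_0}(F(t))=\alpha x^+\quad\text{for all }t\in\C~.
\end{equation}

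\subsection{Second step: identifying the polynomial}

Assume that $\alpha>0$, and let $\psi:=\psi_{\lambda_0}$. By \eqref{eq:limit}, the holomorphic function $\psi(F(t))e^{-\alpha t}$ is defined and has modulus $1$ for $x$ large. It is thus a constant $\eta$, and
\[F(t)=\psi^{-1}(\eta e^{\alpha t})\quad\text{for $x$ large}~.\]
By the identity theorem, $F$ has period $2\pi i/\alpha$ on all of $\C$. We can then write $F(t)=H(\eta e^{\alpha t})$, where $H$ is holomorphic on $\C^*$ and $H=\psi^{-1}$ near $\infty$. By \eqref{eq:limit} again, $H$ maps the punctured unit disk into the bounded set $\K_{\lambda_0}$. So $H$ extends to an entire function with a simple pole at $\infty$, that is, to an affine map.

The relation $P_{\lambda_0}(H(\zeta))=H(\zeta^d)$ holds near $\infty$, hence everywhere. It follows that $P_{\lambda_0}$ has a single critical point, which is fixed. In other words, $\lambda_0=0$ and $P_{\lambda_0}(z)=z^d/d$. For $\lambda$ close to $0$, the polynomial $P_\lambda$ maps the unit disk into itself and has all its critical points in that disk. Thus $u$ vanishes near $t=0$, which contradicts $\alpha>0$. This proves Theorem~\ref{tm:flat}.\qed

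\section{A uniqueness principle for the Lyapunov exponent}\label{sec:unique}

We now prove Theorem~\ref{tm:unique}. The set $\Omega:=\{\varphi<L\}$ is open, since $\varphi$ is upper semicontinuous and $L$ is continuous. Suppose that it is not empty.

\subsection{First step: choosing a boundary point}

Let $J\subset I$ be maximal among the subsets such that $W_J$ meets $\Omega$. We have $J\neq I$, because $\varphi=L$ on $W_I=\E$. Let $W$ be a connected component of $W_J$ that meets $\Omega$. By maximality of $J$,
\begin{equation}\label{eq:zero}
g_i=0\quad\text{on }\Omega\cap W~,\quad\text{for all }i\in I\setminus J~.
\end{equation}
Lemma~\ref{lm:escape} now shows that $W\not\subset\Omega$. Since $W$ is connected, it contains a point of $\partial\Omega$. Pick $\lambda_1\in\Omega$ very close to that point, and let $B$ be the largest open ball centered at $\lambda_1$ and contained in $\Omega$. Then $\overline{B}\subset W$, and there is a point $\lambda_0\in\partial B$ with $\varphi(\lambda_0)=L(\lambda_0)$. Set
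\[\gamma(t):=\lambda_1+e^t(\lambda_0-\lambda_1)~.\]
Then $\gamma(0)=\lambda_0$, and $\gamma(t)\in B\subset\Omega\cap W$ for $x<0$.

\subsection{Second step: contradicting the submean inequality}

Let
\[u:=\sum_{i\in I\setminus J}g_i\circ\gamma\quad\text{and}\quad v:=\Bigl(\varphi-\log d-\sum_{j\in J}g_j\Bigr)\circ\gamma~.\]
By \eqref{eq:zero} and continuity, $u=0$ for $x\leq0$. Theorem~\ref{tm:flat}, applied to each term of $u$, gives $u(t)=o(|t|)$ as $t\to0$.

The functions $g_j$, $j\in J$, are pluriharmonic near $\lambda_0$, so $v$ is subharmonic near $0$. By \eqref{eq:L}, we have $v=u+(\varphi-L)\circ\gamma$. Consequently,
\[v(0)=0~,\qquad v\leq u~,\qquad\text{and}\qquad v(t)<0\ \text{ for }x<0~.\]
Lemma~\ref{lm:half} applies to $\tilde v(t):=v(-t)$ for a small $r_0>0$, and gives $\alpha(\tilde v)\leq m(\tilde v,r_0)<0$. Hence there is $\kappa>0$ such that $v(t)\leq-\kappa|x|$ for all small $t$ with $x<0$. We use this bound on the left half of the circle $|t|=r$, and the bound $v\leq u=o(r)$ on the right half. The submean inequality becomes
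\[0=v(0)\leq\frac{1}{2\pi}\int_0^{2\pi}v(re^{i\theta})\,d\theta\leq-\frac{\kappa r}{\pi}+o(r)\quad\text{as }r\to0~,\]
which is absurd. Thus $\Omega$ is empty, and Theorem~\ref{tm:unique} is proved.\qed

\section{Distribution of the hypersurfaces $\Per_n(w)$}\label{sec:distrib}

\subsection{The potentials of $\Per_n(w)$}

We recall the usual definition of $[\Per_n(w)]$ (see \cite[Chapter 4]{Silverman} and \cite[\S2.1]{BB11}). The $n$-th dynatomic polynomial of $P_\lambda$ is a factor of $P_\lambda^n(z)-z$. Its roots are the points of exact period $n$, together with the points of exact period $k<n$, $k\mid n$, whose multiplier is a primitive $(n/k)$-th root of unity. There is a polynomial $p_n(\lambda,w)$, monic in $w$, such that
\[p_n(\lambda,w)^n=\prod_z\bigl(w-(P_\lambda^n)'(z)\bigr)~,\]
where $z$ runs over these roots, counted with multiplicity. In particular, its degree in $w$ is at most $d^n/n$. One sets $[\Per_n(w)]:=dd^c\log|p_n(\cdot,w)|$. We fix $w\in\C$ and put
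\[L_n(\lambda):=d^{-n}\log|p_n(\lambda,w)|~.\]

We need three classical facts about a single polynomial $P_\lambda$.
\begin{itemize}
\item It has finitely many non-repelling cycles (Fatou, see \cite[\S13]{Milnor}).
\item The measures $\mu_{\lambda,n}:=d^{-n}\sum\delta_z$, where $z$ runs over the points of exact period $n$, converge weakly to $\mu_\lambda$ (Lyubich \cite{Lyubich}).
\item If $\lambda\in\E$, then $P_\lambda$ is uniformly expanding on $\J_\lambda$ (see \cite[\S19]{Milnor}).
\end{itemize}

\begin{proposition}[Bassanelli--Berteloot]\label{prop:BB}
The sequence $(L_n)$ is locally uniformly bounded from above on $\C^{d-1}$. Moreover, $\limsup_nL_n(\lambda)\leq L(\lambda)$ for all $\lambda\in\C^{d-1}$, and $L_n(\lambda)\to L(\lambda)$ for all $\lambda\in\E$.
\end{proposition}

\begin{proof}
For $\lambda$ in a compact set, \eqref{eq:green} provides $M\geq1$ such that $|P_\lambda'|\leq M$ on $\K_\lambda$. Then $L_n(\lambda)\leq\frac1n\log(M^n+|w|)$, which gives the first assertion.

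Now fix $\lambda$. For $n$ large, Fatou's theorem shows that the roots of the dynatomic polynomial are repelling points of exact period $n$; they are therefore simple and lie in $\J_\lambda$. Let $\rho_1,\ldots,\rho_N$ be the multipliers of the corresponding cycles, so that $N\leq d^n/n$ and $|\rho_k|>1$. By the chain rule,
\[L_n(\lambda)=d^{-n}\sum_{k=1}^N\log|\rho_k-w|=\int\log|P_\lambda'|\,d\mu_{\lambda,n}+d^{-n}\sum_{k=1}^N\log\Bigl|1-\frac{w}{\rho_k}\Bigr|~.\]
Since $\log|P_\lambda'|$ is upper semicontinuous, the upper limit of the integral is at most $L(\lambda)$. The last term is at most $\frac1n\log(1+|w|)$. This gives the second assertion.

Finally, if $\lambda\in\E$, then $\log|P_\lambda'|$ is continuous on $\J_\lambda$, so the integral tends to $L(\lambda)$. By expansion, $\min_k|\rho_k|\to\infty$ as $n\to\infty$, so the last term tends to $0$.
\end{proof}

\subsection{Proof of Theorem~\ref{tm:main}}

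We use the standard compactness theorem for psh functions (see \cite[Theorem 4.1.9]{Hormander}). Consider a sequence of psh functions on a domain, locally uniformly bounded from above, that does not tend to $-\infty$ locally uniformly. Then it has a subsequence converging in $L^1_\loc$ to a psh function $\varphi$. The pointwise upper limit of this subsequence is at most $\varphi$ everywhere, and equals $\varphi$ almost everywhere.

Since $\E\neq\emptyset$, Proposition~\ref{prop:BB} shows that this theorem applies to every subsequence of $(L_n)$. Any limit $\varphi$ obtained in this way satisfies $\varphi\geq L$ on $\E$, and $\varphi\leq L$ almost everywhere. By the submean inequality and the continuity of $L$, the latter bound holds everywhere. Theorem~\ref{tm:unique} then gives $\varphi=L$. Therefore $L_n\to L$ in $L^1_\loc(\C^{d-1})$, and
\[d^{-n}[\Per_n(w)]=dd^cL_n\longrightarrow dd^cL=T_\bif\quad\text{on }\C^{d-1}~.\]
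The functions $L_n$ and $L$ are conjugacy invariants, so they descend to $\mathcal{P}_d$, where they are potentials of the corresponding currents. As $\pi$ is a finite branched covering, pushing forward by $\pi$ gives the same convergence on $\mathcal{P}_d$.\qed

\end{document}
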